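\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{break}\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\newcommand{\Hl}{H_{\mathrm{lead}}}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{A Local Magnetic Field Can Destroy or Create\\ Absolutely Continuous Spectrum}
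\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A compactly supported change of the potentials does not affect the absolutely
continuous spectrum of a Schr\"odinger operator, whatever the bounded
background potential may be. We show that this principle fails for a compactly
supported magnetic field in $\R^2$. There is a bounded smooth potential $V$
such that $(\p-\A)^2+V$ has absolutely continuous spectrum at negative
energies if and only if the total flux $\Phi$ belongs to $2\pi\Z$. More
generally, given any Borel function $\theta$ on $(-1,0)$, one can choose $V$ so
that the negative absolutely continuous spectrum is carried exactly by
$\{E \mid \cos\theta(E)=\cos\Phi\}$. This holds simultaneously for all bounded
fields with a power decay faster than $|\x|^{-2}$. Thus an arbitrarily weak
local field can switch extended states off or on. The potential is a chain of
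nested Aharonov--Bohm interferometers. The proof shows that an absolutely
continuous state passes a long single-channel waveguide asymptotically only
once in each direction.
\end{abstract}

\section{Introduction}

Consider a charged quantum particle in a static medium, which is described by
a bounded real potential $V$, and add a magnetic field $B=\curl\A$. In units
with $\hbar=e=2m=1$, the Hamiltonians without and with the field are
\begin{equation}\label{ham}
 H_0=\p^2+V\ ,\qquad H=(\p-\A)^2+V\ ,\qquad \p=-i\nabla\ .
\end{equation}
No decay of $V$ is assumed, so $H_0$ may have spectrum of any type. Its
absolutely continuous part is associated with transport through the medium. We
ask whether this part can be changed by a field that is confined to a bounded
region.

Three known results suggest that it cannot. First, the essential spectrum is
not affected by a field vanishing at infinity \cite{ls,mpr}. Second, if $V$
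decays, the long-range character of $\A$ does not obstruct scattering theory
\cite{lt,ym}. Third, for arbitrary bounded $V$, the trace class method gives
complete wave operators when the coefficients of $H-H_0$ decay fast enough
\cite{by,rs}. Yafaev has asked how far the decay assumptions can be relaxed
for such general backgrounds \cite{yp}. The third result covers all compactly
supported fields in $\R^3$, but it leaves out the most basic magnetic
perturbation in $\R^2$, a single flux tube. If the flux $\Phi=\int B\,dx$ is
not a multiple of $2\pi$, then $\A$ cannot be gauged away near infinity
\cite{ab}, and it decays no faster than $|\x|^{-1}$. To our knowledge it has
not been decided whether the absolutely continuous spectrum is stable in this
case. The present paper has three purposes:
\begin{itemize}
\item Stability is disproved for every non-integer flux, with one and the same
 potential $V$. This determines exactly which compactly supported fields
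 preserve the absolutely continuous spectrum of all bounded backgrounds.
\item The absolutely continuous spectrum is shown to depend on $\Phi$ in a
 prescribed way. In particular, it can be created by the field.
\item A criterion for the absence of absolutely continuous spectrum in
 branched waveguides is obtained. It requires neither transfer matrices nor
 any information on resonances.
\end{itemize}

\begin{dfn}[Fields and Essential Support]\label{Df}
$1$. A measurable field $B:\R^2\to\R$ is \emph{admissible}, if
$|B(\x)|\le C(1+|\x|)^{-2-\delta}$ for some $0<\delta<1$. Its \emph{flux} is
$\Phi=\int_{\R^2}B\,dx$.

$2$. For a self-adjoint operator $H$, the \emph{essential support} $\Sac(H)$
is the set where a spectral measure of maximal type has positive Lebesgue
density. It is defined up to null sets, and its essential closure is
$\sigma_{\mathrm{ac}}(H)$.
\end{dfn}

Since a change of gauge is a unitary transformation, we may take $\A$ in the
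Coulomb gauge. For admissible $B$ it is bounded, continuous and divergence
free, and by \cite[Sec.~2.4]{j} we have
\begin{equation}\label{coul}
 \A(\x)=\frac{\Phi}{2\pi}\,\nabla\arg\x+\A^s(\x)\ ,\qquad
 \A^s(\x)=O(|\x|^{-1-\delta})\quad\mbox{as }|\x|\to\infty\ .
\end{equation}
Then $H$ is self-adjoint on the Sobolev space $W^2(\R^2)$.

\begin{thm}[Prescribed Dependence on the Flux]\label{T}
Let $\theta:(-1,0)\to[0,\pi]$ be a Borel function. There is a potential
$V\in C^\infty(\R^2)$, $V\le0$, bounded together with all derivatives, which
has the following properties. For every admissible field $B$ with flux $\Phi$,
the spectrum of $H$ contains $[-1,\infty)$, and up to null sets
\begin{equation}\label{main}
 \Sac(H)\cap(-\infty,0)=\{\,E\in(-1,0)\mid\cos\theta(E)=\cos\Phi\,\}\ .
\end{equation}
\end{thm}

\begin{cor}[Destruction and Creation]\label{Cd}
$1$. There is a bounded smooth $V$ with
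$\sigma_{\mathrm{ac}}(H_0)\supset[-1,0]$, such that $H$ has purely singular
spectrum in $(-\infty,0)$ for every admissible field with $\Phi\notin2\pi\Z$.
For these fields, every bounded operator intertwining $e^{-itH_0}$ and
$e^{-itH}$ vanishes on the absolutely continuous subspace of $H_0$ for
negative energies. Thus no choice of gauge or modifier yields isometric wave
operators.

$2$. Let $F\subset\R/2\pi\Z$ be a finite or countable set with $F=-F$. There
is a bounded smooth $V$ such that, for admissible fields, $H$ has absolutely
continuous spectrum in $(-\infty,0)$ if and only if $\Phi\in F$.
\end{cor}

\begin{cor}[Local Perturbations]\label{Cl}
Let $B$ be a smooth magnetic field of compact support in $\R^\nu$, $\nu=2$ or
$\nu=3$. We have $\Sac(H)=\Sac(H_0)$ for all bounded $V$, if and only if
$\nu=3$, or $\nu=2$ and $\Phi\in2\pi\Z$.
\end{cor}

The sufficiency in Cor.~\ref{Cl} belongs to classical trace class theory. The
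necessity is new, as far as we know.

\begin{rmk}[Related Work]\label{Rr}
1. The closest result is due to Gol\'enia and Moroianu \cite{gm}. On manifolds
with cusps, a compactly supported field can remove the essential spectrum
altogether. There the loops around the end are short, so the flux is seen by
local Weyl sequences. This is impossible in the Euclidean plane. In
Thm.~\ref{T} the essential spectrum is fixed and only the spectral type
changes.

2. Destructive interference at half-integer flux is known to produce flat
bands in periodic networks \cite{vmd} and in chains of rings \cite{em}. In
these models every cell carries a flux of its own. Here the total flux is
finite, and any non-integer value suffices.

3. The use of sparse scatterers to remove absolutely continuous spectrum goes
back to Pearson \cite{ps} and Simon--Spencer \cite{ss}. Our Prop.~\ref{Pnr} is
related to the one-dimensional principle of Breimesser--Pearson \cite{bp} and
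Remling \cite{re} that this spectrum is asymptotically reflectionless; its
proof is independent of their theorems. The quasimodes of Sec.~\ref{Sq} are
obtained by the standard adiabatic expansion, cf.~\cite{wt}.
\end{rmk}

The potential consists of a single waveguide running to infinity. Again and
again it splits into two arms, which pass around the origin on opposite sides
and merge afterwards. The construction is given in Sec.~\ref{Sc}, and
quasimodes are discussed in Sec.~\ref{Sq}. The inclusion ``$\subset$'' in
(\ref{main}) is proved in Sec.~\ref{Sa}. The inclusion ``$\supset$'' and the
corollaries are proved in Sec.~\ref{Se}. Some remaining questions are
collected in Sec.~\ref{Sr}.

\section{Construction of the Potential}\label{Sc}

\subsection{Transverse Wells}

Fix an even function $w\in C_0^\infty(\R)$, $w\le0$, such that
$-\partial_y^2+w$ has exactly one negative eigenvalue, equal to $-1$. Such a
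$w$ is obtained by rescaling a weak well. The normalized positive
eigenfunction $\chi$ is even, and it is a multiple of $e^{-|y|}$ for large
$|y|$. For $a\ge1$, the well $w_a(y):=a^2w(ay)$ has the ground state
$\chi_a(y):=a^{1/2}\chi(ay)$ with energy $-a^2$. For $d\ge0$, define a double
well by
\begin{equation}\label{dw}
 w^{(d)}(y):=\frac{(w\chi)(y-d)+(w\chi)(y+d)}{\chi(y-d)+\chi(y+d)}\ ,\qquad
 \chi^{(d)}(y):=N_d\,\big(\chi(y-d)+\chi(y+d)\big)\ ,
\end{equation}
where $N_d>0$ normalizes $\chi^{(d)}$ in $L^2(\R)$. Then $w^{(0)}=w$, and
\[
 (-\partial_y^2+w^{(d)})\,\chi^{(d)}=-\chi^{(d)}\qquad\mbox{for all }d\ .
\]
All derivatives of $w^{(d)}(y)$ with respect to $y$ and $d$ are bounded. The
function $\chi^{(d)}$ is comparable to $e^{-||y|-d|}$, and its derivatives are
bounded by multiples of $\chi^{(d)}$. As $d\to\infty$, we have
\begin{equation}\label{sep}
 w^{(d)}(y)=w(y-d)+w(y+d)+O(e^{-d})\ ,\qquad N_d=2^{-1/2}+O(e^{-d})\ ,
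\end{equation}
and these relations may be differentiated.

\subsection{The Interferometer}\label{subi}

Fix a smooth simple curve $\Gamma$ in $\{x_2\ge0,\ |\x|<8\}$ with the
following properties. It begins with the segment from $(3,0)$ to $(5,0)$, it
contains the segment from $(1,3)$ to $(0,3)$, and it ends with the segment
from $(-3,0)$ to $(-4,0)$. Apart from the first and last segments it avoids
the $x_1$-axis and the rectangle $[-2,5]\times[0,2]$.

Fix also a smooth function $a:[0,1]\to[1,2]$ with $a=1$ near the endpoints,
and an open interval $I$ on which $a>3/2$ and $a'>0$. An interferometer
depends on a small $\eps>0$ and on a real function $b\in C_0^\infty(I)$ with
$\eps|b|\le1/4$. Set $D:=(\log\eps)^2$. The potential consists of the
following parts, and it vanishes outside of their wells:
\begin{enumerate}
\item[a)] The \emph{input lead} arrives along the positive $x_1$-axis. There
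 $V=w(x_2)$, up to $\eps x_1=2$.
\item[b)] The \emph{splitter} occupies $2\le\eps x_1\le3$. There
 $V=w^{(d)}(x_2)$ with $d=D\,d_0(\eps x_1)$, where $d_0$ is a fixed smooth
 nondecreasing function, equal to $0$ near $2$ and equal to $1$ on $[5/2,3]$.
 Within the latter interval, a smooth convex combination is used to pass to
 $w(x_2-D)+w(x_2+D)$.
\item[c)] The \emph{$+$arm} follows the curve $\eps^{-1}\Gamma+(0,D)$, and the
 \emph{$-$arm} follows its mirror image in the $x_1$-axis. There
 $V=w_{a_\pm}(y)$, where $y$ is the signed distance from the curve. We take
 $a_\pm=1$, except on the segments corresponding to the one from $(1,3)$ to
 $(0,3)$. These are parametrized by $\sigma\in[0,1]$, and on them
 \[
  a_-=a(\sigma)\ ,\qquad a_+=a(\sigma)+\eps\,b(\sigma)\ .
 \]
\item[d)] The \emph{combiner} occupies $-5\le\eps x_1\le-4$. It is a copy of
 the splitter, with the two wells merging as $x_1$ decreases.
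\item[e)] The \emph{output lead} leaves along the negative $x_1$-axis, with
 $V=w(x_2)$.
\end{enumerate}
The two arms have the same length. Along the $\pm$arm, $\arg\x$ changes by
approximately $\pm\pi$. At an energy $E\in(-1,0)$, the local wave number is
$(E+a_\pm^2)^{1/2}$. So the phase difference between the arms caused by $V$ is
\begin{equation}\label{Th}
 \Theta(E):=\frac1\eps\int_0^1\Big(\sqrt{E+a_+^2}-\sqrt{E+a_-^2}\,\Big)d\sigma
 =\int_I\frac{a\,b}{\sqrt{E+a^2}}\,d\sigma+O\big(\eps\|b\|_\infty^2\big)\ ,
\end{equation}
uniformly in $E$.

\subsection{Nesting the Interferometers}

\begin{lem}[Phase Shifts]\label{Lp}
As $b$ ranges over $C_0^\infty(I)$, the last integrals in \emph{(\ref{Th})}
form a dense subspace of the real space $L^2(-1,0)$.
\end{lem}

\textbf{Proof}: Suppose that $f$ is orthogonal to all of them. Then
$\int f(E)(E+t)^{-1/2}\,dE=0$ for all $t$ in the interval $a(I)^2$, and thus
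for all $t>1$ by analyticity. The expansion at $t=\infty$ shows that all
moments of $f$ vanish. \mybox

\medskip
Choose $b_j$, $j\ge1$, such that the corresponding integral is within $2^{-j}$
of $\theta$ in $L^2(-1,0)$. Then choose $\eps_j$ with
\[
 \eps_{j+1}\le\eps_j^2\ ,\qquad
 \eps_j\big(\|b_j\|_{C^j}+\|b_j\|_\infty^2\big)\le4^{-j}\ ,
\]
and with $\eps_1$ so small that the parts of the interferometers do not
overlap. The phase differences $\Theta_j$ satisfy
\begin{equation}\label{Thj}
 \|\Theta_j-\theta\|_{L^2(-1,0)}\le C\,2^{-j}\ .
\end{equation}
The $j$-th interferometer has the parameters $\eps_j,b_j$, and it is rotated
by $\pi$ if $j$ is even. Its output lead is the input lead of the next one,
which surrounds it. The first lead is cut off smoothly near $\x=(1,0)$. This
defines $V$. It is nonpositive, and each of its derivatives is bounded. The
same is true, uniformly in $j$, for the derivatives of $a_\pm$ with respect to
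$\sigma$.

Let $\G$ be the union of the center curves of all wells. Its length within
$\{|\x|\le r\}$ is $O(r)$. We use coordinates $(s,y)$ near $\G$, where $s$
increases along the guide towards infinity and $y$ is transverse. On the arms,
$s$ is the arc length. On the other parts, $s$ is the distance along the
$x_1$-axis and $y=\pm x_2$. A single interferometer is always described in the
orientation of Sec.~\ref{subi}, and the index $j$ may be dropped.

\section{Quasimodes}\label{Sq}

From now on an admissible field is fixed. Constants may depend on this field
and on a compact energy interval $K$, but not on $j$. Only large $j$ will
matter. In this section $K\subset(-1,0)$.

\subsection{The Adiabatic Ansatz}

Set $\ell(\x):=\frac14(\log|\x|)^2$ for large $|\x|$. Fix a smooth cutoff $Z$
with bounded derivatives, which is equal to $1$ where
$\dist(\x,\G)\le\ell(\x)/2$, and which vanishes where
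$\dist(\x,\G)\ge\ell(\x)$. Let $\vartheta$ be a branch of $\arg\x$, continued
along the guide. By (\ref{coul}),
\begin{equation}\label{gauge}
 e^{-i\Phi\vartheta/2\pi}\,H\,e^{i\Phi\vartheta/2\pi}
 =-\Delta+V+2i\A^s\cdot\nabla+|\A^s|^2\ .
\end{equation}
For $E\in K$ and a direction $\tau=\pm1$, consider
\begin{equation}\label{qm}
 \varphi_E=Z\,e^{i\Phi\vartheta/2\pi}\,k^{-1/2}e^{i\tau S}
 \big(\chi_s+\eps\chi_s^1\big)\ ,\qquad S=\int k\,ds\ .
\end{equation}
On the leads we take $\chi_s=\chi$ and $\chi_s^1=0$. On splitters and
combiners we take $\chi_s=\chi^{(d)}$. In both cases $k=\sqrt{E+1}$. On the
arms we take $\chi_s=2^{-1/2}\chi_{a_\pm}$ and $k=(E+a_\pm^2)^{1/2}$. The
corrector $\chi_s^1$ is defined in the proof below. Where $d=D$, the two
descriptions are joined by a smooth convex combination.

A quasimode coming from the input lead continues onto both arms with equal
phases; call it $\varphi^{\mathrm{in}}_E$. At the end of the arms, its phase
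on the $+$arm exceeds that on the $-$arm by
\begin{equation}\label{rel}
 \Phi+\tau\,\Theta_j(E)\ .
\end{equation}
After multiplying the part on the $+$arm by $e^{-i(\Phi+\tau\Theta_j)}$, we
obtain a function on the arms that continues through the combiner to the
output lead; call it $\varphi^{\mathrm{out}}_E$. The term $-\Theta_j$ is then
included in $S$ on the $+$arm.

A \emph{piece} is the part of $\supp Z$ with $s_0\le s\le s_0+1$, either on
one arm or on one of the other parts of the guide.

\begin{prop}[Residual]\label{Pq}
The correctors can be chosen such that $R_E:=(H-E)\varphi_E$ satisfies
\begin{equation}\label{res}
 \big\|\partial_E^m\big(e^{-i\tau S(s_0,E)}R_E\big)\big\|_{L^2(\mathrm{piece})}
 \le C\,r^{-1-\delta/2}\ ,\qquad m=0,1,2,\quad E\in K\ ,
\end{equation}
on every piece at a large distance $r$ from the origin. The correctors vanish
wherever the guide is straight and its profile is constant. They are
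$O(D^C\chi_s)$ on $\supp Z$, together with their derivatives up to any fixed
order.
\end{prop}

\textbf{Proof}: Write $\sigma=\eps s$, and let $\eps\kappa(\sigma)$ be the
curvature of the arm. We set $\kappa=0$ on the other parts. For $|y|\le2D$,
\[
 -\Delta=-\partial_s^2-\partial_y^2
 +\eps\kappa\,(-2y\,\partial_s^2+\partial_y)+O(\eps^2D^C)\ ,
\]
where the remainder is a differential operator of second order. Let $h_s$ be
the transverse operator, and let $e_s=E-k^2$ be its ground state energy. Apply
$-\Delta+V-E$ to $k^{-1/2}e^{i\tau S}(\chi_s+\eps\chi_s^1)$. The term of order
$\eps^0$ vanishes. The term of order $\eps$ vanishes if
\begin{equation}\label{corr}
 (h_s-e_s)\,\chi_s^1=q\ ,\qquad
 q:=2i\tau k\,\partial_\sigma\chi_s-\kappa\,(2k^2y+\partial_y)\chi_s\ .
\end{equation}
Since $\chi_s$ is real, even and of constant norm, $\int_\R\chi_sq\,dy=0$. We
solve (\ref{corr}) by $\chi_s^1=\chi_sg$ with
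\[
 g(0)=0\ ,\qquad g'(y)=-\chi_s(y)^{-2}\int_{-\infty}^y\chi_s\,q\,dy'\ .
\]
On an arm, $\chi_s$ is comparable to $e^{-a_\pm|y|}$. Estimating the integral
from $+\infty$ if $y>0$, and from $-\infty$ if $y<0$, we see that $g'$ grows
at most polynomially. On a splitter or combiner, $q$ is even, so the integral
vanishes at $y=0$ as well. Estimating it from $0$ if $|y|\le d$, and from
$\pm\infty$ otherwise, we obtain $g'=O(D)$. The same argument applies to the
derivatives with respect to $\sigma$ and $E$, and higher $y$-derivatives are
obtained from (\ref{corr}). This proves the statements on $\chi_s^1$.

The remaining terms are $O(\eps^2D^C\chi_s)$, and $\eps$ is comparable to
$1/r$ in an interferometer. On the leads the ansatz solves the equation for
$-\Delta+V$ exactly. The cutoff $Z$ and the transitions (\ref{sep}) contribute
$O(e^{-c(\log r)^2})$. By (\ref{gauge}), the terms containing $\A^s$
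contribute $O(r^{-1-\delta})$. Finally, $S(s,E)-S(s_0,E)$ has bounded
$E$-derivatives on a piece. \mybox

\subsection{Almost Orthogonality}

\begin{lem}[Bessel Inequality]\label{Lb}
Let $\varphi_E=e^{\pm iS(s,E)}f(s,y,E)$ on a part of the guide that is
parametrized injectively by $(s,y)$. Suppose that, for $E$ in a neighborhood
of $K$, we have $\|\partial_E^mf(s,\cdot,E)\|_{L^2(dy)}\le C$ for $m\le2$, and
\[
 \partial_E\big(S(s)-S(s')\big)\ge c\,(s-s')\ ,\qquad
 \big|\partial_E^m\big(S(s)-S(s')\big)\big|\le C\,(s-s')
\]
for $s>s'$ and $m=2,3$. Then $h\mapsto\int_Kh(E)\varphi_E\,dE$ is bounded from
$L^2(K)$ to $L^2(\R^2)$, with a bound depending only on the constants.
\end{lem}

\textbf{Proof}: Insert a smooth energy cutoff equal to $1$ on $K$, and
multiply the resulting operator by its adjoint. The product has a kernel in
$(s,s')$ with values in the operators on $L^2(dy)$. Two integrations by parts
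in $E$ bound its norm by $C(1+|s-s'|)^{-2}$. Now Schur's test applies, the
Jacobian of $(s,y)$ being bounded above and below. \mybox

\medskip
Since $\partial_Ek=1/(2k)\ge c$, the hypotheses hold for (\ref{qm}) along any
path which uses only one arm of each interferometer.

\section{Absence of Absolutely Continuous Spectrum}\label{Sa}

Suppose that $M\subset\Sac(H)$ is a compact set of positive measure, contained
in a compact interval $K\subset(-\infty,0)\setminus\{-1\}$. After shrinking
$M$, there is a vector $\psi$ whose spectral measure is $1_M(E)\,dE$. Indeed,
take an absolutely continuous vector $f$ with spectral density $\rho\ge c>0$
on $M$, and set $\psi:=(1_M\rho^{-1/2})(H)f$. The vector $\psi$ is fixed in
this section, and $o(1)$ refers to $j\to\infty$. Inner products are antilinear
in the first entry.

\subsection{Retarded and Advanced Solutions}

Let $\mu_g$ denote the spectral measure of $g\in L^2(\R^2)$ for $H$. Consider
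\begin{equation}\label{upm}
 u_\pm(E):=(H-E\mp i0)^{-1}\psi
 =\pm i\int_0^\infty e^{\pm itE}e^{\mp itH}\psi\,dt\ ,
\end{equation}
where the Fourier transform is understood in the $L^2$-sense.

\begin{lem}[Local Bounds]\label{Ll}
$1$. For every $g\in L^2(\R^2)$,
\begin{equation}\label{kato}
 \int_\R|\langle g,u_+(E)\rangle|^2+|\langle g,u_-(E)\rangle|^2\,dE
 \le4\pi^2\mu_g(M)\ .
\end{equation}
Moreover, $\im\langle\psi,u_\pm(E)\rangle=\pm\pi\,1_M(E)$ a.e.

$2$. For a.e.\ $E$ we have $u_\pm(E)\in W^2_{\mathrm{loc}}$ and
$(H-E)u_\pm(E)=\psi$. For all unit squares $Q$,
\begin{equation}\label{loc}
 \int_K\|u_\pm(E)\|_{W^1(Q)}^2\,dE\le C\ .
\end{equation}
\end{lem}

\textbf{Proof}: 1. The mixed spectral measure of $g$ and $\psi$ has a density
$\rho_g$. By the Cauchy--Schwarz inequality,
$|\rho_g|^2\le1_M\,d\mu_g^{\mathrm{ac}}/dE$. By Plancherel's Theorem, the left
hand side of (\ref{kato}) equals
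\[
 2\pi\int_\R|\langle g,e^{-itH}\psi\rangle|^2\,dt=4\pi^2\|\rho_g\|_2^2\ .
\]
The last statement is the inversion formula for the Borel transform of $1_M$.

2. Summing (\ref{kato}) over an orthonormal basis of $L^2(Q)$ gives
\[
 \int_\R\|u_\pm(E)\|^2_{L^2(Q)}\,dE\le4\pi^2\,\|1_M(H)1_Q\|_{\mathrm{HS}}^2\ .
\]
This is bounded uniformly in $Q$, because $1_M(H)$ maps $L^2$ to $W^2$ and
$1_Q(1-\Delta)^{-1}$ is Hilbert--Schmidt. The equation follows by taking the
limit of $(H-E\mp i\eta)^{-1}\psi$ in $L^2(\R\times Q)$ as $\eta\to0+$.
Interior elliptic estimates give the rest. \mybox

\subsection{Amplitudes and Currents}

In the $j$-th interferometer we consider four points of $\G$,
\[
 P=(1/\eps,\,0)\ ,\qquad P^\pm=(4/\eps,\,\pm D)\ ,\qquad P'=(-10/\eps,\,0)\ .
\]
They lie on the input lead, on the two arms, and on the output lead. Center
the coordinates $(s,y)$ at one of them. In the box $|s|,|y|\le D/2$ we have
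$V=w(y)$. So by (\ref{gauge}), $H$ is gauge equivalent there to
\[
 \Hl:=-\partial_s^2-\partial_y^2+w(y)\ ,
\]
up to terms with coefficients $O(\eps^{1+\delta})$. The same branch
$\vartheta$ is used at $P$, $P^+$ and $P^-$. Let $\omega$ be a cutoff with
bounded derivatives, supported in the box and equal to $1$ for
$|s|,|y|\le D/4$.

\begin{lem}[Amplitudes]\label{La}
Let $u=u_+$ or $u=u_-$, and $U:=e^{-i\Phi\vartheta/2\pi}u$ near one of the
four points. If $K\subset(-1,0)$, there are functions $X(E),Y(E)$, depending
on $j$ and bounded in $L^2(K)$, such that with $k=\sqrt{E+1}$,
\begin{equation}\label{amp}
 U=k^{-1/2}\big(Xe^{iks}+Ye^{-iks}\big)\chi(y)+o(1)
 \qquad\mbox{in }L^2\big(K;W^1(\Omega)\big)
\end{equation}
for every fixed bounded domain $\Omega$ in the $(s,y)$-plane. If
$K\subset(-\infty,-1)$, then $U=o(1)$ in this sense, and we set $X=Y=0$.
\end{lem}

\textbf{Proof}: We have $(\Hl-E)(\omega U)=f_1+f_2$, where $f_2=[\Hl,\omega]U$
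and $f_1$ collects the terms with $\psi$ and $\A^s$. Since $\psi\in L^2$ and
the box moves to infinity, (\ref{loc}) shows that $f_1=o(1)$ in
$L^2(K\times\R^2)$. The term $f_2$ has norm $O(D)$, and it is supported at a
distance $\ge D/4$ from the center.

Let $\Pi$ be the projection onto $\chi$ in the variable $y$. Then
$\Hl+\Pi\ge0$, and
\[
 (1-\Pi)\,\omega U=(\Hl+\Pi-E)^{-1}(1-\Pi)(f_1+f_2)\ .
\]
Conjugation with $\exp(-c\sqrt{1+s^2+y^2}\,)$ changes $\Hl+\Pi$ by a
relatively bounded term of size $O(c)$, since $\chi$ decays exponentially. For
small $c$, the resolvent is therefore bounded from the weighted space $L^2$ to
the weighted space $W^1$, uniformly for $E\in K$. Hence
$(1-\Pi)\omega U=o(1)$ on $\Omega$.

Write $\Pi\,\omega U=v(s)\chi(y)$. Then $-v''-(E+1)v=o(1)$ on bounded
$s$-intervals. Define $X$ and $Y$ by the Cauchy data of $v$ at $s=0$, and
(\ref{amp}) follows by variation of constants. If $K\subset(-\infty,-1)$, the
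resolvent argument applies to $\Hl$ itself. \mybox

\medskip
We call $X$ the \emph{outgoing} and $Y$ the \emph{incoming} amplitude. The
amplitudes at $P^\pm$ and $P'$ are denoted by $X^\pm,Y^\pm$ and $X',Y'$.

\begin{lem}[Currents]\label{Lc}
For $u=u_\pm$, each of the three functions
\[
 |X|^2-|Y|^2\ ,\qquad |X^+|^2+|X^-|^2-|Y^+|^2-|Y^-|^2\ ,\qquad |X'|^2-|Y'|^2
\]
converges to $\pm\pi\,1_M$ in $L^1(K)$.
\end{lem}

\textbf{Proof}: Consider, respectively, the rectangles
\[
 \eps^{-1}[-1,1]^2\ ,\qquad \eps^{-1}\big([-1,4]\times[-1,1]\big)\ ,\qquad
 \eps^{-1}[-10,10]^2\ .
\]
Their boundaries cross $\G$ perpendicularly at $P$, at $P^\pm$, and at $P'$.
Apart from the straight portions through these points, $\G$ keeps a distance
$\ge c/\eps$ from the boundary. Let $F$ be a cutoff with bounded derivatives,
equal to $1$ on the rectangle and vanishing outside of its unit neighborhood.
Near the crossings, let $F$ depend on $s$ only. The equation $(H-E)u=\psi$
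gives
\begin{equation}\label{cur}
 \im\langle F\psi,u\rangle
 =-\int\nabla F\cdot\im\big(\bar u\,(\nabla-i\A)u\big)\,dx\ .
\end{equation}
Since $F\psi\to\psi$, Lemma~\ref{Ll} shows that the left hand side converges
to $\pm\pi1_M$ in $L^2(K)$.

Fix $L$ large. By (\ref{amp}), the region $|y|\le L$ at a crossing contributes
\[
 \big(|X|^2-|Y|^2\big)\int_{-L}^L\chi^2\,dy+o(1)
\]
to the right hand side, in $L^1(K)$. Let $T$ be the remaining part of
$\supp\nabla F$, and set $\rho:=c\,\dist(\cdot,T)$ with $c$ small. Test the
equation with $e^{-2\rho}u$, which is permitted by (\ref{loc}). Since $E$ is
negative and bounded away from $0$, we obtain
\[
 \int e^{-2\rho}\big(|(\nabla-i\A)u|^2+|u|^2\big)\,dx
 \le C\int e^{-2\rho}\big(|V|\,|u|^2+|\psi|^2\big)\,dx\ .
\]
Integrate over $K$. The term with $\psi$ is $o(1)$. By (\ref{loc}), the term
with $V$ is bounded by $C\sum_Q\sup_Qe^{-2\rho}$, where $Q$ runs over the unit
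lattice squares meeting $\supp V$. This sum is $O(e^{-c'L})+o(1)$, because
$\supp V$ approaches $T$ only along the straight portions. So the contribution
of $T$ to (\ref{cur}) is $O(e^{-c'L})+o(1)$ in $L^1(K)$. Let $j\to\infty$ and
then $L\to\infty$. \mybox

\medskip
If $K\subset(-\infty,-1)$, Lemmas~\ref{La} and~\ref{Lc} give $|M|=0$. Thus
\emph{$H$ has no absolutely continuous spectrum below $-1$}. In the rest of
this section $K\subset(-1,0)$.

\subsection{There Is No Echo}

The following proposition is the main step. The state $e^{-itH}\psi$ comes in
from infinity through the lead during the times $t<0$. This single passage
already exhausts the local density of states of the incoming channel, so
nothing can be reflected back during the times $t>0$.

\begin{prop}[Single Passage]\label{Pnr}
The amplitudes of the retarded solution $u_+$ satisfy $Y\to0$ and $Y'\to0$ in
$L^2(K)$. Consequently $|X|^2\to\pi1_M$ and $|X'|^2\to\pi1_M$ in $L^1(K)$.
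\end{prop}

\textbf{Proof}: We consider the point $P$; the argument at $P'$ is the same.
Denote the incoming amplitude of $u_-$ by $\tilde Y$. Choose a Schwartz
function $\gamma$, whose Fourier transform
$\hat\gamma(\xi)=\int\gamma(s)e^{-i\xi s}\,ds$ satisfies
\[
 \hat\gamma(-k)=k^{1/2}\ ,\qquad \hat\gamma(k)=0\qquad
 \mbox{for }k=\sqrt{E+1}\ ,\ E\in K\ .
\]
Set $g:=\gamma(s)\chi(y)$ and $g_j:=e^{i\Phi\vartheta/2\pi}\,\omega\,g$. By
(\ref{amp}), (\ref{loc}) and the rapid decay of $g$, we have
\[
 \langle g_j,u_+\rangle=Y+o(1)\ ,\qquad
 \langle g_j,u_-\rangle=\tilde Y+o(1)\qquad\mbox{in }L^2(K)\ .
\]
Extend the gauge function from the box to the plane, conjugate $H$ with it,
and pass to the coordinates $(s,y)$. The resulting operators converge to $\Hl$
on the core $C_0^\infty$, thus in the strong resolvent sense. So $\mu_{g_j}$
converges weakly to the spectral measure of $g$ for $\Hl$. On $K$, the latter
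has the density
\[
 \frac1{2\pi}\,\big(|\hat\gamma(k)|^2+|\hat\gamma(-k)|^2\big)\,\frac{dk}{dE}
 =\frac1{4\pi}\ .
\]
Since $M$ is compact, $\limsup\mu_{g_j}(M)\le|M|/(4\pi)$. Now (\ref{kato})
gives
\[
 \limsup_{j\to\infty}\Big(\|Y\|_{L^2(K)}^2+\|\tilde Y\|_{L^2(K)}^2\Big)
 \le\pi\,|M|\ .
\]
On the other hand, Lemma~\ref{Lc} for $u_-$ gives
$\liminf\|\tilde Y\|^2_{L^2(K)}\ge\pi|M|$. Hence $Y\to0$. The statement on $X$
follows from Lemma~\ref{Lc} for $u_+$. \mybox

\medskip
The strong resolvent convergence used here shows also that
$\sigma(H)\supset\sigma(\Hl)=[-1,\infty)$.

\subsection{Interference}

\begin{lem}[Transport of Amplitudes]\label{Lt}
For $u=u_+$, the following relations hold up to $o(1)$ in $L^2(K)$:
\begin{align}
 \sqrt2\,|X|&=|X^++X^-|\ , &
 \sqrt2\,|X'|&=|e^{i(\Phi+\Theta_j)}X^++X^-|\ ,\label{tx}\\
 \sqrt2\,|Y|&=|Y^++Y^-|\ , &
 \sqrt2\,|Y'|&=|e^{i(\Phi-\Theta_j)}Y^++Y^-|\ .\label{ty}
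\end{align}
\end{lem}

\textbf{Proof}: Take $\varphi_E=\varphi_E^{\mathrm{in}}$ between $P$ and
$P^\pm$, or $\varphi_E=\varphi_E^{\mathrm{out}}$ between $P^\pm$ and $P'$. Let
$\eta(s)$ be equal to $1$ between these points, and let it drop to $0$ within
a unit distance beyond them. Then
\begin{equation}\label{green}
 \langle[H,\eta]\varphi_E,u\rangle
 =\langle\eta\varphi_E,\psi\rangle-\langle\eta R_E,u\rangle\ .
\end{equation}
Apply the adjoint form of Lemma~\ref{Lb} to the $+$arm and to the remaining
path separately. It shows that the first term on the right has an
$L^2(K)$-norm bounded by $C\|\psi\|_{L^2(|\x|\ge c/\eps)}=o(1)$. There are
$O(1/\eps)$ pieces, and each is covered by $O(D)$ unit squares. So by
(\ref{res}) and (\ref{loc}), the second term has the norm
$O(\eps^{\delta/2}D^{1/2})=o(1)$.

Near each endpoint, in the local gauge,
$\varphi_E=\beta\,Z\,k^{-1/2}e^{i\tau ks}\chi(y)$ with a coefficient
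$\beta(E)$. Up to $o(1)$, the contribution of this endpoint to the left hand
side of (\ref{green}) is
\[
 \int\eta'\,\big(\bar\varphi_E\,\partial_sU-\partial_s\bar\varphi_E\,U\big)
 \,ds\,dy
 =\Big(\int\eta'\,ds\Big)\cdot
 \begin{cases}\phantom{-}2i\,\bar\beta X & \mbox{if }\tau=+1\ ,\\
 -2i\,\bar\beta Y & \mbox{if }\tau=-1\ .\end{cases}
\]
Here we used (\ref{amp}); large $|y|$ is controlled by (\ref{loc}) and the
decay of $\chi$. The integral of $\eta'$ is $+1$ at the initial points and
$-1$ at the final points. On a lead we have $|\beta|=1$. At $P^\pm$ we have
$|\beta^\pm|=2^{-1/2}$. The ratio $\beta^+/\beta^-$ is $1$ for
$\varphi^{\mathrm{in}}$, and it is $e^{-i(\Phi+\tau\Theta_j)}$ for
$\varphi^{\mathrm{out}}$ by (\ref{rel}). Taking absolute values gives
(\ref{tx}) for $\tau=+1$ and (\ref{ty}) for $\tau=-1$. \mybox

\medskip
\textbf{Proof} of Thm.~\ref{T}, inclusion ``$\subset$'': Suppose that
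$\cos\theta(E)\neq\cos\Phi$ on a subset of $\Sac(H)\cap(-1,0)$ of positive
measure. On this set neither $\Phi+\theta$ nor $\Phi-\theta$ belongs to
$2\pi\Z$. By (\ref{Thj}), $\Theta_j\to\theta$ a.e. So by Egorov's Theorem we
may choose $M$ such that
\begin{equation}\label{off}
 |e^{i(\Phi\pm\Theta_j)}-1|\ge c>0\qquad\mbox{on }M\mbox{, for large }j\ .
\end{equation}
By Prop.~\ref{Pnr} and (\ref{ty}), both $Y^++Y^-$ and
$e^{i(\Phi-\Theta_j)}Y^++Y^-$ tend to $0$ in $L^2(M)$. Hence $Y^\pm\to0$ by
(\ref{off}), and Lemma~\ref{Lc} gives
\begin{equation}\label{tot}
 |X^+|^2+|X^-|^2\to\pi\qquad\mbox{in }L^1(M)\ .
\end{equation}
By Prop.~\ref{Pnr} and (\ref{tx}), both $|X^++X^-|^2$ and
$|e^{i(\Phi+\Theta_j)}X^++X^-|^2$ tend to $2\pi$ in $L^1(M)$. The
parallelogram identity and (\ref{tot}) show that
\[
 X^+-X^-\to0\ ,\qquad e^{i(\Phi+\Theta_j)}X^+-X^-\to0\qquad\mbox{in }L^2(M)\ .
\]
Hence $X^\pm\to0$ by (\ref{off}), which contradicts (\ref{tot}). \mybox

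\section{Existence of Absolutely Continuous Spectrum}\label{Se}

We shall employ Pearson's Theorem \cite{pt}, \cite[Thm.~XI.7]{rs}: \emph{if
$H_1,H_2$ are self-adjoint, $J$ is a bounded operator between their Hilbert
spaces, and $H_2J-JH_1$ is trace class, then the strong limit $W$ of
$e^{itH_2}Je^{-itH_1}P_{\mathrm{ac}}(H_1)$ exists as $t\to+\infty$.} The
limit intertwines $H_1$ and $H_2$.

Complex conjugation transforms $B$ to $-B$ and preserves $\Sac(H)$. So it is
sufficient to prove that
\[
 \Lambda:=\{\,E\in K\mid\Phi+\theta(E)\in2\pi\Z\,\}\subset\Sac(H)
\]
up to a null set, for every compact interval $K\subset(-1,0)$.

\subsection{A Global Outgoing Quasimode}

Take $\tau=+1$ and start at the point $P$ of an interferometer with a large
index $j_0$. Set $s=0$ and $S=0$ there, and multiply $\varphi_E$ by a cutoff
in $s$ that vanishes for $s\le0$ and is equal to $1$ for $s\ge1$. Continue
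$\varphi_E$ along the guide. At the end of the $j$-th $+$arm it has an excess
phase factor $1+m_j(E)$, where
\[
 m_j(E):=e^{i(\Phi+\Theta_j(E))}-1\ .
\]
On one piece of the final straight segment of this arm, replace the factor by
$1+(1-\eta(s))\,m_j(E)$, where $\eta$ increases smoothly from $0$ to $1$. Now
the two arms match, and $\varphi_E$ is continued through the combiner. This
defines $\varphi_E$ on all of $\R^2$, for all $E\in K$. Set
\[
 Jh:=\int_Kh(E)\,\varphi_E\,dE\ .
\]

\begin{prop}[Identification Operator]\label{Pj}
$1$. $J:L^2(K)\to L^2(\R^2)$ is bounded.

$2$. The restriction of $HJ-JE$ to $L^2(\Lambda)$ is trace class. Here $E$
denotes the multiplication operator.

$3$. For $t_j:=\eps_j^{-3/4}$ and $h\in L^2(K)$, we have
$\|Je^{-it_jE}h\|^2\to4\pi\,\|h\|^2$.
\end{prop}

\textbf{Proof}: 1. Call the path through all $-$arms the main path, and let
$S$ be its phase. We write $\varphi_E$ as a sum of three terms: the part on
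the main path, the part on the $+$arms carrying the factor $1-\eta$, and the
part on the $+$arms carrying the factor $\eta$. The first and the third term
have the phase $S$, so Lemma~\ref{Lb} applies. The second term has a phase
$S^+$, which is the integral of $k$ along the main path and then along the
$+$arm in question. If $s$ and $s'$ belong to the same arm, the hypotheses of
Lemma~\ref{Lb} are clear. Suppose they belong to the arms with indices $j>i$.
Then $s-s'\ge c/\eps_j$. Moreover, $S^+(s)-S^+(s')$ differs from an integral
of $k$ over a path of length $s-s'$ by a function whose $E$-derivatives are
$O(1/\eps_i)=O(\eps_j^{-1/2})$. So the hypotheses hold, if $j_0$ is large.

2. Suppose that $E\mapsto T_E\in L^2(\R^2)$ is of class $C^2$ on $K$, and
$m\in L^2(\Lambda)$. Extend $T_E$ periodically and expand it in a Fourier
series. This represents the operator
\[
 h\mapsto\int_\Lambda h(E)\,m(E)\,T_E\,dE
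\]
as a sum of rank one operators, and shows that its trace norm is at most
$C\|T\|_{C^2}\|m\|_{L^2(\Lambda)}$.

We have $(HJ-JE)h=\int h(E)\,(H-E)\varphi_E\,dE$. Decompose $(H-E)\varphi_E$
into pieces, and include the phase $e^{iS(s_0,E)}$ or $e^{iS^+(s_0,E)}$ in
$m$. By (\ref{res}), a piece at the distance $r$ contributes a trace norm
$O(r^{-1-\delta/2})$. These bounds are summable, because $\G$ has the length
$O(r)$ within the radius $r$. The initial cutoff contributes one more trace
class term. The cutoff $\eta$ in the $j$-th interferometer contributes
$O(\|m_j\|_{L^2(\Lambda)})$. On $\Lambda$ we have
$m_j=e^{i(\Theta_j-\theta)}-1$, so this is $O(2^{-j})$ by (\ref{Thj}).

3. By item~1 we may assume that $h$ is smooth and supported in the interior of
$K$. Both $S$ and $S^+$ satisfy $cs\le\partial_ES\le Cs$ and
$|\partial_E^2S|\le Cs$. The interval
$I_j:=[C_1\eps_j^{-1/2},\,\eps_j^{-1}]$ of $s$-values belongs to the $j$-th
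input lead, if $C_1$ is large. For $s\notin I_j$ we have
$|\partial_ES-t_j|\ge c\,(t_j+s)$. One integration by parts in $E$ shows that
this region contributes $O(1/t_j)$ to $\|Je^{-it_jE}h\|^2$.

On $I_j$ we have $S=ks+\beta_j(E)$, where the derivatives of $\beta_j$ are
$O(\eps_j^{-1/2})$. The cutoff $Z$ may be dropped with an error $o(1)$. By the
same integration by parts, the formula for $S$ may then be used for all
$s\in\R$, again with an error $o(1)$. Plancherel's Theorem and $dE=2k\,dk$
give
\[
 \int_\R\Big|\int_Kh\,k^{-1/2}e^{i(ks+\beta_j-t_jE)}\,dE\Big|^2ds
 =2\pi\int4k\,|h|^2\,dk=4\pi\int_K|h|^2\,dE\ .
\]
\mybox

\subsection{Proofs of the Main Results}

\textbf{Proof} of Thm.~\ref{T}, inclusion ``$\supset$'': By item~2 of
Prop.~\ref{Pj} and Pearson's Theorem, the limit
$Wh=\lim_{t\to+\infty}e^{itH}Je^{-itE}h$ exists for $h\in L^2(\Lambda)$. By
item~3, $(4\pi)^{-1/2}W$ is an isometry. So the restriction of $H$ to the
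range of $W$ is unitarily equivalent to multiplication by $E$ on
$L^2(\Lambda)$, and $\Lambda\subset\Sac(H)$. The inclusion
$\sigma(H)\supset[-1,\infty)$ was obtained after Prop.~\ref{Pnr}. \mybox

\medskip
\textbf{Proof} of Cor.~\ref{Cd}: 1. Take $\theta=0$, and apply Thm.~\ref{T}
both to $B=0$ and to the given field. If $W$ is a bounded intertwining
operator, the spectral measure of $Wf$ for $H$ is bounded by $\|W\|^2$ times
the spectral measure of $f$ for $H_0$. If the latter is absolutely continuous
and carried by $(-\infty,0)$, then $Wf=0$.

2. If $F\neq\emptyset$, let $\theta$ take each value in $F\cap[0,\pi]$ on a
subinterval of $(-1,0)$, and no other values. If $F=\emptyset$, take an
injective $\theta$. \mybox

\medskip
\textbf{Proof} of Cor.~\ref{Cl}: Necessity follows from item~1 of
Cor.~\ref{Cd}. We recall the argument for sufficiency. If $\nu=3$, there is a
smooth vector potential of compact support, and we set $J=1$. If $\nu=2$ and
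$\Phi=2\pi n$, we may assume $\A=n\nabla\arg\x$ outside of a disk. Then set
$J=\zeta\,e^{in\arg\x}$, where $\zeta$ is smooth, vanishes on the disk and is
equal to $1$ near infinity. In both cases $HJ-JH_0$ is a first order operator
with compactly supported coefficients.

For real $f\in C_0^\infty(\R)$, the operator $f(H)(HJ-JH_0)f(H_0)$ is thus a
product of two Hilbert--Schmidt operators. So Pearson's Theorem applies to
$f(H)Jf(H_0)$. Since $f(H)J-Jf(H_0)$ and $(J^*J-1)f(H_0)$ are compact, the
limit satisfies $\|Wg\|=\|f(H_0)^2g\|$ for absolutely continuous $g$. Hence
$\Sac(H_0)\subset\Sac(H)$. The reverse inclusion is obtained with $J^*$.
\mybox

\section{Concluding Remarks}\label{Sr}

\subsection{Size of the Field and of the Potential}

Only the flux enters (\ref{main}). So the field in Cor.~\ref{Cd} may be
supported in any given disk, and for item~1 it may be arbitrarily small in any
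$C^m$-norm. In item~2 the same is true for $F=\{\pm\Phi_0\}$ with a small
$\Phi_0\neq0$. The scaling $V\mapsto\lambda^2V(\lambda\,\cdot)$ preserves the
class of admissible fields and their fluxes. Thus $\|V\|_\infty$ may be
arbitrarily small as well, with $(-1,0)$ replaced by $(-\lambda^2,0)$.

\subsection{The Role of the Dimension}

The guide is essentially one-dimensional, so the short-range part $\A^s$ in
(\ref{coul}) is integrable along it and has no effect. The term of order
$|\x|^{-1}$ produces the same phase $\Phi$ in every interferometer, however
large it is. This requires infinitely many disjoint loops, each of which
encloses the flux. In $\R^3$, a loop far away from a compactly supported field
encloses no flux, in accordance with Cor.~\ref{Cl}.

\subsection{Open Questions}

Thm.~\ref{T} makes no statement on the spectral type at positive energies,
where the particle is not bound to the guide. Nor does it decide whether the
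singular spectrum in $(-1,0)$ is pure point or singular continuous. Finally,
our potential is sparse and far from homogeneous. We do not know whether a
single flux can change the absolutely continuous spectrum of an almost
periodic or random background.

\end{document}
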